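\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{clly}[defi]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\tW}{{\widetilde W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[EXPANDING CONTINUA ARE JULIA SETS]{EXPANDING ONE-DIMENSIONAL CONTINUA ARE JULIA SETS IN TWO VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every expanding covering of a one-dimensional continuum has an iterate that is conjugate to a rational map of $\PP^2$ on its Julia set. In particular, Julia sets in two variables can be indecomposable continua. This happens for an open set of cubic holomorphic endomorphisms of $\PP^2$, and we determine exactly which solenoid maps are realized by hyperbolic endomorphisms of $\PP^k$.
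\end{abstract}
\maketitle

\section{Introduction}

A \textit{continuum} is a compact connected metric space. It is \textit{indecomposable} if it is not the union of two proper subcontinua. A covering map $f:X\to X$ of a continuum, of degree at least $2$, is an \textit{expanding covering} if there is $\Lambda>1$ such that $\dist(f(x),f(y))\geq\Lambda\dist(x,y)$ whenever $\dist(x,y)$ is small enough.\\

A dominant rational map $F$ of $\PP^2=\PP^2(\C)$ has \textit{large topological degree} if the number $N$ of preimages of a generic point exceeds $\lim_n(\deg F^n)^{1/n}$. For such a map, and also for a holomorphic endomorphism of $\PP^k$ of algebraic degree $d\geq2$ (where $N=d^k$), there is a probability measure $\mu_F$ such that
\begin{equation}\label{equi}
N^{-n}\sum_{F^n(y)=z}\delta_y\longrightarrow\mu_F
\end{equation}
for every $z$ outside a pluripolar set. It is the unique measure of maximal entropy (see \cite{FS,RS,BD,G}). The \textit{Julia set} $J_F$ is the support of $\mu_F$. On $\PP^1$ this is the usual Julia set; in higher dimension it is also known as the small Julia set. We say that $F$ is \textit{expanding} on a compact invariant set if it is holomorphic near that set and $\|DF^n\xi\|\geq c\Lambda^n\|\xi\|$ on it, for some $c>0$ and $\Lambda>1$. It is \textit{hyperbolic} if it is expanding on $J_F$.\\

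In one variable, the topology and dynamics of a Julia set are severely constrained. Connected hyperbolic Julia sets are locally connected, and Thurston obstructions prevent many expanding maps from being rational \cite{BM}. Whether a Julia set in the sphere can be an indecomposable continuum is a question of Mayer and Rogers \cite{MR}, and a negative answer would prove Makienko's conjecture \cite{CMMR}. Iglesias, Portela, Rovella and Xavier \cite{IPRX} found a quotient of a torus endomorphism with a completely invariant indecomposable continuum. Llavayol and Xavier \cite{LX}, who proved that all such quotients have parabolic orbifolds, recall the question and point out that this example is not equivalent to a rational map.\\

The goal of this paper is to show that for one-dimensional continua these constraints disappear in two variables. Our main result is:

\begin{teo}\label{main}
Let $f$ be an expanding covering of a continuum of topological dimension one. For every sufficiently large $m$ there is a hyperbolic rational map $F$ of $\PP^2$, of large topological degree, such that $F|_{J_F}$ is topologically conjugate to $f^m$.
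\end{teo}

The continuum need not be planar or locally connected. For instance, it can be a solenoid. It can also be any nowhere dense, completely invariant continuum on which a Thurston map is an expanding covering, whether or not the Thurston map is obstructed.\\

The maps in Theorem \ref{main} may have indeterminacy points away from $J_F$. For solenoids these can be avoided.

\begin{teo}\label{cubic}
If $|\lambda|\geq14$, then $F(x,y)=(y^3,\lambda(x^3-y^2))$ extends to a hyperbolic holomorphic endomorphism of $\PP^2$ whose Julia set is an indecomposable continuum, namely the dyadic solenoid. Every cubic endomorphism close enough to $F$ has the same properties.
\end{teo}

For holomorphic endomorphisms we also find an obstruction of Thurston type (Lemma \ref{obs}), and we show that for solenoids it is the only one. Multiplication by $a/b$ on its solenoid is realized by a hyperbolic endomorphism of $\PP^k$ of degree $d$ if and only if $a=d^k$ and $|b|\leq d^{k-1}$ (Theorem \ref{char}). We do not settle the question of Mayer and Rogers in one variable.\\

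The closest earlier results that we know are the following. Solenoids and Lakes of Wada occur for complex H\'enon maps, which are invertible, with dynamics of saddle type \cite{HO}. Siqueira and Smania \cite{SS} lift the correspondences $z^{a/b}+c$ to holomorphic maps defined near a solenoid in $\C^2$. In contrast, our maps are global, and the given continuum carries all of their degree. We borrow three ideas: models of expanding maps by graphs \cite{N}, shadowing for correspondences \cite{IS}, and the anti-integrable limit \cite{AA}.\\

The proof of Theorem \ref{main} rests on the notion of an algebraic model (Definition \ref{model}). A model yields a realization (Corollary \ref{crit}), and every high iterate has one (Theorem \ref{exist}).

\section{Notations and idea of proof}

Let $f:X\to X$ be an expanding covering of degree $D$. We fix $r_0>0$ so small that the following holds for all $z\in X$ and $m\geq1$. Every $y\in B(f^m(z),r_0)$ has a unique $f^m$-preimage $g_{z,m}(y)$ whose orbit stays within distance less than $r_0$ of the orbit of $z$ up to time $m$, and the map $g_{z,m}$ is $\Lambda^{-m}$-Lipschitz. If $\diam S<r_0$, then $f^{-m}(S)$ is the disjoint union of $D^m$ sets of the form $g_{z,m}(S)$ with $f^m(z)\in S$. We call them the \textit{$m$-lifts} of $S$.\\

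Any two points of $X$ are joined by a chain with a bounded number of steps shorter than $r_0$. Lifting a chain from $f^m(x)$ to $y$, we find $C$ such that
\begin{equation}\label{dense}
\dist(x,f^{-m}(y))\leq C\Lambda^{-m}\qquad\text{for all }x,y\in X,\ m\geq 1.
\end{equation}
This lets us recognize Julia sets.

\begin{lemma}\label{rec}
Let $F$ be as in \eqref{equi}, of topological degree $N$. If $F$ is expanding on a continuum $X$ and $F:X\to X$ is a covering of degree $N$, then $X=J_F$.
\end{lemma}

\begin{proof}
In an adapted Riemannian metric $F|_X$ is an expanding covering, and small balls of a fixed radius centered on $X$ carry $N$ contracting inverse branches of $F$. So a point $z$ near $X$ has $N^n$ preimages under $F^n$ that are exponentially close to $X$. For generic $z$ there are no others, and \eqref{equi} gives $J_F\subset X$.

Conversely, let $B$ be a closed ball centered on $X$. By \eqref{dense} there is $n_0$ such that every point close enough to $X$ has an $F^{n_0}$-preimage in $B$. Then \eqref{equi} gives $\mu_F(B)\geq N^{-n_0}$.
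\end{proof}

Here is the idea of the proof of Theorem \ref{main}. Put $N=D^m$. We replace $X$ by a planar graph $\Gamma$, and the inverse branches of $f^m$ by $N$ points that move near $\Gamma$, without colliding, as a parameter $w$ runs over $\Gamma$. If these points are the roots $u$ of an algebraic equation $R(u,w)=0$, then $(u,w)\mapsto(w,\lambda R(u,w))$ contains a copy of $f^m$ for large $\lambda$. To apply Lemma \ref{rec} we need the degree of $R$ in $w$ to be smaller than $N-1$, and Runge's theorem alone gives no such bound.\\

This is where expansion is used. It allows us to group the $N$ points into small blocks in such a way that only $N^{1-\beta}$ points ever leave their block, for some $\beta>0$. The polynomial with these roots then varies in size only by a factor $e^{o(N)}$, and so it can be approximated with degree $o(N)$ in $w$.

\section{Algebraic models and shadowing}

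In this section and in Section \ref{sexist}, $X$ has dimension one and $N=D^m$. The letter $C$ denotes constants independent of $m$. A \textit{rose} is a finite union of oriented simple closed polygonal curves in $\C$, the \textit{petals}, which meet only at one common point, the \textit{vertex}. Roses and their covering spaces carry the path metric.

\begin{lemma}\label{rose}
There are a rose $\Gamma$, a continuous map $\kappa:X\to\Gamma$ and a point $y_0\in X$ with the following properties. For each $m$ there are a covering $\pi:\Gamma_m\to\Gamma$ and a continuous map $\kappa_m:X\to\Gamma_m$ which sends each $f^{-m}(y)$ bijectively onto $\pi^{-1}(\kappa(y))$. The vertices of $\Gamma_m$ are labelled by $Y=f^{-m}(y_0)$. If $ex$ denotes the end of the lift of the petal $e$ that starts at $x\in Y$, then:
\begin{itemize}
\item[(a)] $\dist(f^i(x),f^i(ex))\leq C\Lambda^{i-m}$ for $0\leq i\leq m$.
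\item[(b)] For $z\in X$, the point $\kappa_m(z)$ lies on a lifted petal that starts at some $x\in Y$ with $\dist(z,x)\leq C\Lambda^{-m}$.
\item[(c)] The distance from $\kappa_m(z)$ to $\kappa_m(g_{z,m}(y))$ tends to $0$ with $\dist(y,f^m(z))$, uniformly in $z$ and $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a finite cover of $X$ by nonempty open sets of diameter less than $r_0/3$, no three of which meet. Its nerve $\Gamma'$ is a connected graph, and a partition of unity gives $\kappa':X\to\Gamma'$. The $m$-lifts of the members form a cover with connected nerve $\Gamma_m'$, and the lifted partition of unity gives $\kappa_m':X\to\Gamma_m'$. If two members meet, each lift of one meets exactly one lift of the other. So $\Gamma_m'\to\Gamma'$ is a covering of degree $N$, and $\kappa_m'$ is bijective on fibers. In particular $\Gamma'$ is not a tree. Collapsing a spanning tree of $\Gamma'$ and each of its $N$ lifts, we obtain $\Gamma$, $\Gamma_m$, $\kappa$ and $\kappa_m$. We draw $\Gamma$ as a rose.

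Fix a member $U_0$ of the cover and $y_0\in U_0$. Each lifted tree has exactly one lift of $U_0$ among its vertices, and we label the tree by the point $x\in Y$ in that lift. Let $T_x\subset X$ be the union of the sets which are vertices of this tree. Then $\diam f^i(T_x)\leq C\Lambda^{i-m}$, and $T_x$ meets $T_{ex}$. This gives (a), and (b) holds with $z\in T_x$.

For (c), choose a member $U$ whose function in the partition of unity is at least $1/2$ at $f^m(z)$. For $y$ close to $f^m(z)$, the points $\kappa'(y)$ and $\kappa'(f^m(z))$ are joined by a short path in the open star of $U$. Since $z$ and $g_{z,m}(y)$ lie in the same lift of $U$, this path lifts to one joining their images under $\kappa_m'$.
\end{proof}

Let $W_t$ be the closed $t$-neighbourhood of $\Gamma$ in $\C$. Fix $t_0$ so small that $W_t$ deformation retracts to $\Gamma$ for $t\leq t_0$. Then $\pi$ extends to a covering $\pi:\tW_t\to W_t$. We use $w=\pi(p)$ as a local coordinate on $\tW_t$, and give both spaces their path metrics. Put $r_1=t_0/8$ and $\varepsilon=\min(1/16,r_1/4)$.

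\begin{defi}\label{model}
An \textit{algebraic model} for $f^m$ consists of a number $0<\eta<t_0/2$, a function $h$ holomorphic near $\tW_\eta$, and a rational function $R(u,w)=R_1(u,w)/R_2(w)$, such that:
\begin{itemize}
\item[(M1)] $R_1$ is a polynomial of degree $N$ in $u$, the polynomials $R_1$ and $R_2$ have degree at most $N-2$ in $w$, and $R_2$ has no zero in $W_\eta$.
\item[(M2)] For $w\in W_\eta$, the $N$ numbers $h(p)$ with $\pi(p)=w$ are distinct zeros of $R(\cdot,w)$.
\item[(M3)] $h$ maps $\tW_\eta$ into the interior of $W_\eta$, and $|h'|\leq\varepsilon$ on $\tW_\eta$.
\item[(M4)] For $z\in X$, the distance in $W_\eta$ from $h(\kappa_m(z))$ to $\kappa(z)$ is at most $\varepsilon$.
\end{itemize}
To a model and a number $\lambda\neq0$ we associate the map $F(u,w)=(w,\lambda R(u,w))$.
\end{defi}

\begin{lemma}\label{large}
The map $F$ has large topological degree, equal to $N$.
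\end{lemma}

\begin{proof}
For generic $(w,v)$ the equation $\lambda R(u,w)=v$ has $N$ solutions. Write $F^n=(w_n,w_{n+1})$, and let $e_n$ be the degree of the restriction of $w_n$ to a generic line. By (M1), $e_{n+2}\leq Ne_n+(N-2)e_{n+1}$. The positive root of $t^2=N+(N-2)t$ is smaller than $N$, and $\deg F^n\leq e_n+e_{n+1}$.
\end{proof}

\begin{lemma}\label{shadow}
Suppose that $m$ is large and that $f^m$ has an algebraic model. If $|\lambda|$ is large, there is an embedding $H:X\to\C^2$ such that $FH=Hf^m$ and $F$ is expanding on $H(X)$.
\end{lemma}

\begin{proof}
Write $W=W_\eta$ and $\tW=\tW_\eta$. A loop in $W$ of length less than $t_0$ lies in a disc contained in $W_{t_0}$, so its lifts are loops. Hence $\pi$ maps each closed ball of radius $r_1$ in $\tW$ isometrically onto a ball of the same radius in $W$.

By (M2) and the implicit function theorem, $h$ extends to a holomorphic function $h(p,q)$, for small $q$, with $R(h(p,q),\pi(p))=q$. For $v$ near $W$ put $h_\lambda(p,v)=h(p,v/\lambda)$. Then
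\begin{equation}\label{inv}
F\big(h_\lambda(p,v),\pi(p)\big)=\big(\pi(p),v\big).
\end{equation}
For $|\lambda|$ large, $h_\lambda$ maps $\tW\times W$ into $W$, both its partial derivatives are at most $1/8$ in modulus, $h_\lambda(p,v)$ is within $\varepsilon$ of $h(p)$ in $W$, and $h_\lambda(\cdot,v)$ is injective on the fibers of $\pi$.\\

Given $z\in X$, put $z_n=f^{mn}(z)$. Consider the sequences $(p_n)_{n\geq0}$ such that $p_n$ lies in the closed $r_1$-ball around $\kappa_m(z_n)$. By (M3) and (M4), the point $h_\lambda(p_{n+1},\pi(p_{n+2}))$ is within $2\varepsilon+\varepsilon r_1<r_1$ of $\kappa(z_{n+1})=\pi(\kappa_m(z_n))$. So it has a unique lift $p_n^*$ in the ball around $\kappa_m(z_n)$. The map $(p_n)\mapsto(p_n^*)$ is $1/4$-Lipschitz for the supremum distance. Its fixed point $(p_n(z))$ satisfies
\[\pi(p_n)=h_\lambda(p_{n+1},\pi(p_{n+2})),\qquad p_n(z)=p_0(z_n).\]
Each $p_n(z)$ is continuous in $z$, being the uniform limit of the iterates that start at $(\kappa_m(z_n))$. Define $H(z)=(h_\lambda(p_0,\pi(p_1)),\pi(p_0))$. By \eqref{inv},
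\[F(H(z))=(\pi(p_0),\pi(p_1))=H(f^m(z)).\]

Suppose that $H(z)=H(z')$. Then $H(z_n)=H(z_n')$ for all $n$, and injectivity on fibers gives $p_n(z)=p_n(z')$. So $\kappa_m(z_n)$ and $\kappa_m(z_n')$ are within $2r_1$ in $\tW$, and therefore at bounded distance in $\Gamma_m$. By (a) and (b) in Lemma \ref{rose}, $\dist(z_n,z_n')\leq C\Lambda^{-m}$ for all $n$. As $m$ is large, $y=g_{z_n,m}(z_{n+1}')$ is defined, and by (c) the point $\kappa_m(y)$ is within $r_1$ of $\kappa_m(z_n)$. Now $\kappa_m(y)$ and $\kappa_m(z_n')$ lie in one fiber of $\pi$ at distance at most $3r_1<t_0$. So they coincide, and $y=z_n'$. Hence $\dist(z_n,z_n')\leq\Lambda^{-m}\dist(z_{n+1},z_{n+1}')$ for all $n$, which forces $z=z'$.\\

Finally, by \eqref{inv} the local inverses of $F$ along $H(X)$ have the form $(w,v)\mapsto(h_\lambda(p,v),w)$ with $\pi(p)=w$. Their derivatives contract the norm $\max(2|\xi_1|,|\xi_2|)$ by a factor of $1/2$.
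\end{proof}

Lemmas \ref{rec}, \ref{large} and \ref{shadow} combine into a criterion:

\begin{clly}\label{crit}
If $m$ is large and $f^m$ has an algebraic model, then $f^m$ is conjugate to the restriction to its Julia set of a hyperbolic rational map of $\PP^2$ of large topological degree.
\end{clly}

\section{Example}\label{sex}

For solenoids the inverse branches are already algebraic, and the shadowing argument can be made explicit. We do so here and prove Theorem \ref{cubic}. Nothing in this section is needed for Theorem \ref{main}.\\

Let $\T=\R/2\pi\Z$, and let $a>|b|\geq1$ be coprime integers. Put
\[\Sigma_{a,b}=\big\{(\theta_n)_{n\geq0}:\ \theta_n\in\T,\ a\theta_n=b\theta_{n+1}\big\}.\]
The shift $\sigma=\sigma_{a,b}$ is a covering of this group of degree $a$, which we think of as multiplication by $a/b$. The first $n+1$ coordinates range over a circle, parametrized bijectively by $s\mapsto(b^ns,ab^{n-1}s,\dots,a^ns)$. So $\Sigma_{a,b}$ is the inverse limit of circles under $s\mapsto bs$. For $|b|\geq2$ this is the $|b|$-adic solenoid.

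We recall why it is indecomposable. A proper subcontinuum projects to a proper arc in the $n$-th circle for all large $n$. Two steps further, its projection is an arc covering at most a quarter of the circle. So two proper subcontinua cannot cover $\Sigma_{a,b}$.\\

We give $\C\times\C^{k-1}$ the maximum norm, and write
\[E_r=\big\{(\tau,q)\in(\C/2\pi\Z)\times\C^{k-1}:\ |\im\tau|\leq r,\ |q|\leq r\big\}.\]

\begin{lemma}\label{chart}
Let $F$ be an endomorphism of $\PP^k$ of degree $d$, with $d^k=a$. Let $\Phi$, $\varphi$, $\psi$ be holomorphic maps from a neighbourhood of $E_r$ to $\PP^k$, $\C$, $\C^{k-1}$ respectively, with $\Phi$ injective. Suppose that:
\begin{itemize}
\item[(i)] $F(\Phi(\tau,q))=\Phi(\tau',q')$ whenever $a\tau=b\tau'+\varphi(\tau',q')$ and $q=\psi(\tau',q')$.
\item[(ii)] For some $c<a-|b|$, we have $|\varphi|\leq cr$, $\|D\varphi\|\leq c$, $|\psi|\leq r$ and $\|D\psi\|<1$ on $E_r$.
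\end{itemize}
Then $F$, and every endomorphism close enough to $F$, is hyperbolic and conjugate to $\sigma_{a,b}$ on its Julia set.
\end{lemma}

\begin{proof}
Let $B$ be the closed $r$-ball in $\C\times\C^{k-1}$. For $t\in\T$ put
\[h_t(e,q)=\Big(\frac{be+\varphi(t+e,q)}{a},\ \psi(t+e,q)\Big).\]
By (ii), these are uniform contractions of $B$ into itself. So for $\theta\in\Sigma_{a,b}$ the limit $(e(\theta),q(\theta))=\lim_n h_{\theta_1}\cdots h_{\theta_n}(0)$ exists, is continuous in $\theta$, and equals $h_{\theta_1}(e(\sigma\theta),q(\sigma\theta))$. By (i), the map $H(\theta)=\Phi(\theta_0+e(\theta),q(\theta))$ satisfies $FH=H\sigma$.

If $H(\theta)=H(\theta')$, then $H(\sigma^n\theta)=H(\sigma^n\theta')$ for all $n$. As $\Phi$ is injective, the bounded sequence $\Delta_n=e(\sigma^n\theta)-e(\sigma^n\theta')$ satisfies $a\Delta_n=b\Delta_{n+1}$. So it vanishes, and $\theta=\theta'$. The relations in (i) define local inverses of $F$ along $H(\Sigma_{a,b})$, and these contract by (ii). Lemma \ref{rec} now gives $J_F=H(\Sigma_{a,b})$.

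A compact invariant set on which a holomorphic map is expanding persists under small perturbations, as an expanding set with conjugate dynamics (see \cite{J}). So Lemma \ref{rec} applies to nearby endomorphisms too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
The cubic terms $y^3$ and $\lambda x^3$ vanish together only at the origin, so $F$ extends to $\PP^2$. Take $a=9$, $b=2$, $r=1/10$, write $t=e^{i\tau}$, and put
\[\Phi=\big(t^2(1+qt^{-6})^{1/3},\,t^3\big),\qquad \varphi=\frac1{3i}\log(1+qt^{-6}),\qquad\psi=\frac{t^3}{\lambda}.\]
On $E_r$ we have $|t^{-6}|\leq e^{0.6}<2$ and $|qt^{-6}|\leq1/5$, and we use principal branches. If $(x,y)=\Phi(\tau,q)$, then $x^3-y^2=q$. So $(x,y)$ determines $q$, $t^3$ and then $t^2$, and $\Phi$ is injective. Moreover
\[F(\Phi(\tau,q))=(e^{9i\tau},\lambda q),\qquad\Phi=\big(e^{i(2\tau+\varphi)},\lambda\psi\big),\]
which gives (i). On $E_r$ we have $|\partial_q\varphi|\leq5/6$, $|\partial_\tau\varphi|\leq1/2$, $|\varphi|\leq5r/6$, $|\psi|\leq e^{0.3}/14<r$ and $\|D\psi\|<3/10$. So (ii) holds with $c=4/3$.
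\end{proof}

\section{Existence of algebraic models}\label{sexist}

We return to the setting of Lemma \ref{rose}. The first step is to divide $Y$ into blocks that are almost invariant under the permutations $x\mapsto ex$.

\begin{lemma}\label{blocks}
There is $\beta\in(0,1/2]$ such that, for large $m$, the set $Y$ has a partition into \textit{blocks} with the following properties. Each block has at most $N^{1/2}$ elements and diameter at most $C\Lambda^{-m/2}$. At most $N^{1-\beta}$ points $x\in Y$ are \textit{travellers}, meaning that $x$ and $ex$ lie in different blocks for some petal $e$.
\end{lemma}

\begin{proof}
Let $j=\lceil m/2\rceil$. Cover $X$ by finitely many balls $B(a_i,r_0/5)$. For $t\in[r_0/5,r_0/4]$, the balls $B(a_i,t)$ generate a finite partition of $X$ into pieces of diameter less than $r_0$. Two points at distance $s$ lie in different pieces only for a set of $t$ of measure at most $Cs$. By Lemma \ref{rose}(a) and averaging, there is $t$ for which $f^j(x)$ and $f^j(ex)$ lie in different pieces for at most $CN\Lambda^{-m/2}$ pairs $(e,x)$.

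Let the blocks be the nonempty intersections of $Y$ with the $j$-lifts of the pieces. The map $f^j$ sends a block injectively into $f^{-(m-j)}(y_0)$, which has at most $N^{1/2}$ points. If $f^j(x)$ and $f^j(ex)$ lie in one piece, then $ex=g_{x,j}(f^j(ex))$ by Lemma \ref{rose}(a), so $x$ and $ex$ lie in one block. Any $\beta\leq1/2$ with $1<D^\beta<\Lambda^{1/2}$ will do.
\end{proof}

We write $B(x)$ for the block of $x$. Next we fix some data on $\Gamma$. After a rotation, no side of $\Gamma$ is vertical. Given a small $\ell>0$, subdivide $\Gamma$ into segments of length between $\ell$ and $2\ell$. We call them \textit{streets}, and their endpoints \textit{stations}. Colour the oriented streets with colours $1,\dots,K$ so that distinct oriented streets of the same colour are disjoint. Since valences are bounded, $K$ can be chosen independently of $\ell$. \textit{From now on, constants $C$ do not depend on $\ell$ either, and $m$ is large in terms of $\ell$.}\\

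For each block choose one of its points, and a station nearest in $\Gamma$ to the image of this point under $\kappa$. Let $S(x)$ be the station of $B(x)$. By uniform continuity of $\kappa$ and Lemmas \ref{rose}(a) and \ref{blocks}, the stations $S(x)$ and $S(ex)$ are equal or are the ends of a street. We denote this point or street by $[S(x),S(ex)]$.\\

On each petal $e$ choose a segment $I_e$ in the interior of a side. We may assume that $t_0$ was chosen so small that the rectangles of half-width $t_0$ around the $I_e$ cut $W_{t_0}$ into these rectangles and a simply connected central part. We \textit{label} the points of each fiber of $\tW_{t_0}\to W_{t_0}$ by $Y$. Over the central part the label is the vertex in the same sheet. Over a rectangle it is the initial vertex of the lifted petal through that sheet. Finally, put
\[\delta=N^{-12},\qquad\eta=(K+3)\delta,\qquad\rho=N^{-\beta/3}.\]

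\begin{lemma}\label{braid}
If $\ell$ is small and $m$ is large, there is a smooth function $h_0:\tW_{t_0}\to\C$ such that:
\begin{itemize}
\item[(i)] $|h_0|\leq C$ and $\|Dh_0\|\leq C\ell$ everywhere, and $|\partial h_0/\partial\bar w|\leq\delta^4$ on $\tW_\rho$.
\item[(ii)] On the lift of $e$ that starts at $x$, the values of $h_0$ are within $(K+2)\delta$ of $[S(x),S(ex)]$.
\item[(iii)] There are points $z_B\in\C$, one for each block, at mutual distances at least $\delta N^{-2}$, such that $|h_0(p)-z_{B(x)}|\leq C\delta N^{-4}$ whenever the label $x$ of $p$ is not a traveller.
\item[(iv)] If $p\neq p'$ lie in $\tW_{2\eta}$ and $\pi(p)=\pi(p')$, then $|h_0(p)-h_0(p')|\geq N\delta^2/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the points $x\in Y$ by distinct integers $\langle x\rangle$, and the blocks by distinct integers $\langle B\rangle$, all between $1$ and $N$. Put
\[\zeta(x)=\langle B(x)\rangle N^{-2}+\langle x\rangle N^{-5},\qquad z_{B(x)}=S(x)+\delta\langle B(x)\rangle N^{-2}.\]
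On the sheet with label $x$ over the central part, let $h_0=S(x)+\delta\zeta(x)$.

Now fix a petal $e$. Put $c(x)=0$ if $B(ex)=B(x)$, and $c(x)=K+1$ if the blocks differ but $S(ex)=S(x)$. Otherwise let $c(x)$ be the colour of the street from $S(x)$ to $S(ex)$. Put
\[\omega(x)=\zeta(x)+i\big(c(x)+\langle x\rangle N^{-5}\big).\]
The real numbers $\zeta(x)$ are $N^{-5}$-separated, and so are the numbers $\im\omega(x)$. We move the $N$ points $S(x)+\delta\zeta(x)$ along straight segments, in $K+2$ stages:
\begin{itemize}
\item In stage $0$, the point labelled $x$ goes to $S(x)+\delta\omega(x)$.
\item In stage $l$, for $1\leq l\leq K$, the points with $c(x)=l$ go to $S(ex)+\delta\omega(x)$, and the others rest.
\item In stage $K+1$, the point labelled $x$ goes from $S(ex)+\delta\omega(x)$ to $S(ex)+\delta\zeta(ex)$.
\end{itemize}
Let $v_l(x)$ be the displacement of the point labelled $x$ in stage $l$. Then $|v_l(x)|\leq2\ell$, and $|v_l(x)|\leq C\delta$ for $l=0,K+1$.

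Let $s+it$ be an isometric complex coordinate on the rectangle, with $s$ increasing along $I_e=\{t=0\}$. Fix smooth functions $\chi_0(s),\dots,\chi_{K+1}(s)$ that increase from $0$ to $1$ one after the other, on disjoint closed intervals in the interior of $I_e$. Fix an integer $\nu$ with $\nu\beta/3>48$, and extend them by
\[\chi_l(s+it)=\sum_{n=0}^{\nu}\chi_l^{(n)}(s)\frac{(it)^n}{n!},\qquad\text{so that}\qquad|\bar\partial\chi_l|\leq C|t|^\nu.\]
On the sheet with label $x$ over the rectangle, let $h_0=S(x)+\delta\zeta(x)+\sum_lv_l(x)\chi_l$. This agrees with the central part near both ends of the rectangle. Properties (i), (ii) and (iii) follow directly from the formulas.\\

To prove (iv), consider two labels $x\neq x'$ during one stage, first on the line $t=0$. If the two points are following disjoint streets or stations, their distance is bounded below in terms of $\ell$ alone. Three other cases can occur.

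\textit{The stage is $0$ or $K+1$, and the points are at the same station.} Their difference is $\delta((1-\chi)A+\chi A')$ with $\chi\in[0,1]$, where $A$ is real, $|A|\geq N^{-5}$, $|\im A'|\geq N^{-5}$ and $|A'|\leq C$. Use the imaginary part if $\chi\geq N^{-6}$, and the real part otherwise. The distance is at least $\delta N^{-11}=N\delta^2$.

\textit{The stage is between $1$ and $K$, and the points rest at the same station or move along the same oriented street.} Their difference is the constant $\delta(\omega(x)-\omega(x'))$, of modulus at least $\delta N^{-5}$.

\textit{One point moves along a street and the other rests at an end of it.} Then $c(x)\neq c(x')$. Their difference is a real multiple of the direction of the street, plus $\delta\big(i(c(x)-c(x'))+O(1/N)\big)$. As no side of $\Gamma$ is vertical, the distance is at least $\delta/C$.

Now let $|t|\leq2\eta$. The difference changes by at most $C\eta\,|v_l(x)-v_l(x')|$. This is at most $C\delta^2$ in the first two of these cases, and at most $C\ell\delta$ in all cases. So (iv) holds over the rectangles if $\ell$ is small. Over the central part it is immediate.
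\end{proof}

\begin{teo}\label{exist}
For every sufficiently large $m$, the map $f^m$ has an algebraic model.
\end{teo}

\begin{proof}
We first make $h_0$ holomorphic. We use H\"ormander's estimate \cite{H} in the following form. On a Riemann surface with a locally biholomorphic map $w$ to a bounded planar domain, the equation $\partial g/\partial\bar w=\phi$ has a solution with $\int|g|^2e^{-|w|^2}\leq\int|\phi|^2e^{-|w|^2}$. We apply it to the interior of $\tW_{t_0}$, with $\phi=\partial h_0/\partial\bar w$ on $\tW_\rho$ and $\phi=0$ elsewhere. Then $\|g\|_{L^2}\leq C\sqrt N\delta^4$. On a disc of radius $t_0/2$ centered in $\tW_\rho$, the function $g$ is the Cauchy transform of $\phi$ plus a holomorphic function. Hence $|g|\leq C\sqrt N\delta^4\leq\delta^3$ on $\tW_\rho$. So $h_1=h_0-g$ is holomorphic in the interior of $\tW_\rho$, and $|h_1-h_0|\leq\delta^3$ there. The polynomial
\[P(u,w)=\prod_{\pi(p)=w}\big(u-h_1(p)\big)\]
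has coefficients that are holomorphic in the interior of $W_\rho$.\\

Let $w\in W_{2\eta}$. By Lemma \ref{braid}(iv), the $N$ closed discs of radius $\delta^2$ around the zeros of $P(\cdot,w)$ are disjoint. We claim that if $u$ lies on the boundary of one of them, then
\begin{equation}\label{key}
|P(u,w')|\leq\exp\big(CN^{1-\beta}\log N\big)\,|P(u,w)|\qquad\text{for all }w'\text{ in the interior of }W_\rho.
\end{equation}
To see this, compare the factors of the two products that have the same label. By Lemma \ref{braid}(iii), there is at most one block $B$ with $|u-z_B|<\delta N^{-2}/2$. If a label is neither in this block nor a traveller, the quotient of its two factors is $1+O(N^{-2})$, again by (iii). The product of all these quotients is bounded. There are at most $2N^{1-\beta}$ other labels, by Lemma \ref{blocks}. For each of them the factor at $w'$ has modulus at most $C$, and the factor at $w$ has modulus at least $\delta^2=N^{-24}$. This proves \eqref{key}.\\

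Now we run the proof of Runge's theorem and keep track of the degree. Take the union of the closed squares of a grid of mesh $\rho/10$ that meet $W_{\rho/2}$. It lies in the interior of $W_\rho$. Its boundary consists of at most $C/\rho$ sides, all at distance at least $\rho/4$ from $W_{\rho/4}$. For $w\in W_{\rho/4}$, write $P(u,w)$ as a Cauchy integral over this boundary. On the side with midpoint $c$, replace the kernel $1/(w'-w)$ by
\[-\sum_{j=0}^{n-1}\frac{(w'-c)^j}{(w-c)^{j+1}},\qquad n=\lceil N^{1-2\beta/3}\rceil.\]
The result $R(u,w)$ is a polynomial of degree at most $N$ in $u$. As a function of $w$ it is rational, with poles only at the midpoints. Its numerator and denominator have degree at most $Cn/\rho\leq CN^{1-\beta/3}\leq N-2$ in $w$. Since $|w'-c|\leq|w-c|/5$, we have
\[|R(u,w)-P(u,w)|\leq C\rho^{-1}5^{-n}\sup_{w'}|P(u,w')|.\]
For $w$ and $u$ as in \eqref{key}, the right side is less than $|P(u,w)|$ when $m$ is large. By Rouch\'e's theorem, for $p\in\tW_{2\eta}$ the polynomial $R(\cdot,\pi(p))$ has exactly one zero $h(p)$ within $\delta^2$ of $h_1(p)$, and this zero is simple. So $h$ is holomorphic, and (M1) and (M2) hold.\\

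We have $|h-h_0|\leq2\delta^2$. By Lemma \ref{braid}(i), the oscillation of $h$ on a disc of radius $\eta$ centered in $\tW_\eta$ is at most $C\ell\eta$. So $|h'|\leq C\ell$ on $\tW_\eta$. By (i) and (ii), $h(\tW_\eta)$ lies within $(K+2)\delta+C\ell\eta$ of $\Gamma$. For small $\ell$ this gives (M3).

Finally, let $z\in X$ and take $x$ as in Lemma \ref{rose}(b). By (ii), $h(\kappa_m(z))$ is joined to $S(x)$ by a path in $W_\eta$ of length at most $\eta+2\ell$. For large $m$, the distance in $\Gamma$ from $S(x)$ to $\kappa(z)$ is at most $2\ell$. For small $\ell$ this gives (M4).
\end{proof}

The main theorem follows.

\begin{proof}[Proof of Theorem \ref{main}]
For large $m$, Theorem \ref{exist} provides an algebraic model for $f^m$, and Corollary \ref{crit} turns it into the required map.
\end{proof}

\section{Characterization of solenoidal Julia sets}

We end by deciding which of the maps $\sigma_{a,b}$ of Section \ref{sex} are realized by hyperbolic holomorphic endomorphisms. The obstruction is the following general statement on \v Cech cohomology.

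\begin{lemma}\label{obs}
Let $F$ be a hyperbolic holomorphic endomorphism of $\PP^k$ of degree $d$. Then every eigenvalue of $F^*$ on $\check H^1(J_F;\C)$ has modulus at least $d$.
\end{lemma}

\begin{proof}
As $J_F$ is completely invariant and expanding, its small neighbourhoods $U$ in an adapted metric satisfy $F^{-1}(U)\subset U$ and contain no critical point. An eigenvector with eigenvalue $\vartheta$ is represented by a smooth $1$-form $\alpha$ on $\PP^k$ which, on such a $U$, is closed and not exact, while $F^*\alpha-\vartheta\alpha$ is exact.

Choose a loop $\gamma_0$ in $U$ with $\int_{\gamma_0}\alpha\neq0$. We may push it off a hyperplane and approximate it by a trigonometric polynomial. So we may assume that $\gamma_0$ is the restriction to the unit circle of a nonconstant holomorphic map $g:\PP^1\to\PP^k$. Let $\gamma_n\subset U$ be the cycle formed by all the lifts of $\gamma_0$ under $F^n$. Then
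\[\vartheta\int_{\gamma_{n+1}}\alpha=\int_{\gamma_{n+1}}F^*\alpha=d^k\int_{\gamma_n}\alpha.\]
So $\vartheta\neq0$ and $\int_{\gamma_n}\alpha=(d^k/\vartheta)^n\int_{\gamma_0}\alpha$.

Let $Z_n$ be the normalization of the curve $\{(s,p):g(s)=F^n(p)\}$, with projections $\pi_n:Z_n\to\PP^1$ and $g_n:Z_n\to\PP^k$. The map $\pi_n$ has degree $d^{kn}$ and is unramified over the unit circle. From $F^ng_n=g\pi_n$ we get $\deg g_n=d^{(k-1)n}\deg g$. The cycle $\gamma_n$ is the image under $g_n$ of the boundary of $\pi_n^{-1}(\{|s|\leq1\})$. So, by Stokes' theorem,
\[\Big|\int_{\gamma_n}\alpha\Big|\leq\int_{Z_n}|g_n^*\,\mathrm d\alpha|\leq C\int_{Z_n}g_n^*\omega_{FS}\leq Cd^{(k-1)n},\]
where $\omega_{FS}$ is the Fubini--Study form. Hence $d^k/|\vartheta|\leq d^{k-1}$.
\end{proof}

\begin{teo}\label{char}
Let $k\geq1$ and $d\geq2$, and let $a>|b|\geq1$ be coprime. These conditions are equivalent:
\begin{itemize}
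\item[(i)] $a=d^k$ and $|b|\leq d^{k-1}$.
\item[(ii)] There is a nonempty open set of hyperbolic endomorphisms of $\PP^k$ of degree $d$ that are conjugate to $\sigma_{a,b}$ on their Julia sets.
\item[(iii)] There is at least one such endomorphism.
\end{itemize}
\end{teo}

\begin{proof}
Clearly (ii) implies (iii). Assume (iii). The Julia set is completely invariant and contains no critical point, so $a=d^k$. The map $\theta_0:\Sigma_{a,b}\to\T$ defines a nonzero class $\alpha\in\check H^1(\Sigma_{a,b};\C)$ with $b\,\sigma^*\alpha=a\alpha$. Lemma \ref{obs} gives $a/|b|\geq d$, which proves (i).\\

Assume (i). If $k=1$, then $b=\pm1$, and the maps near $z^{\pm d}$ satisfy (ii). Let $k\geq2$. As $b$ and $d$ are coprime, $|b|<d^{k-1}$. Write $|b|=c_1+c_2d+\dots+c_{k-1}d^{k-2}$ with digits $0\leq c_j<d$. In homogeneous coordinates, put
\[G=[x_0^d:x_k^d:Q_1:\dots:Q_{k-1}],\qquad Q_j=x_j^d-x_{j-1}\,x_k^{c_j}\,x_0^{d-1-c_j}.\]
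If all the components vanish, then $x_0=x_k=0$, and successively $x_1=\dots=x_{k-1}=0$. So $G$ is an endomorphism of degree $d$. In the target we use the affine chart $\C\times\C^{k-1}$ in which the first homogeneous coordinate is $1$.

Let $e_0=0$, $e_k=d^{k-1}$, and $e_j=(c_1+\dots+c_jd^{j-1})d^{k-1-j}$ for $0<j<k$. Then $de_j=e_{j-1}+c_je_k$ for $0<j<k$, and $e_{k-1}=|b|$ is coprime to $e_k$. So the curve $g(t)=[t^{e_0}:\dots:t^{e_k}]$, $t\in\C^*$, is injective, and $G(g(t))=(t^a,0)$. Each point of the circle $\{|w|=1\}\times\{0\}$ thus has $d^k$ distinct preimages on this curve. It has no others, and it is not a critical value.

Over this circle, $G$ is therefore isomorphic to the covering $\tau\mapsto(e^{ia\tau},0)$, and the isomorphism extends over a product neighbourhood. That is, for small $r$ there is an injective holomorphic map $\Phi_0$, defined near $E_{2r}$, with
\[G(\Phi_0(\tau,q))=(e^{ia\tau},q),\qquad\Phi_0(\tau,0)=g(e^{i\tau}).\]
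We may assume that no coordinate $x_j$ vanishes on its image. List the coordinates $x_0,\dots,x_k$ as $y_0,\dots,y_k$, starting with $(x_0,x_{k-1})$ if $b>0$ and with $(x_{k-1},x_0)$ if $b<0$. Then $y_1/y_0=t^b$ on the curve $g$. So there are holomorphic maps $\varphi_0$ and $\psi_0$, with $\varphi_0(\tau,0)=0$, such that
\[\frac{y_1}{y_0}\circ\Phi_0=e^{i(b\tau+\varphi_0)},\qquad\Big(\frac{y_2}{y_0},\dots,\frac{y_k}{y_0}\Big)\circ\Phi_0=\psi_0.\]

Let $L=[y_0:y_1:y_2/\lambda:\dots:y_k/\lambda]$ and $F=L^{-1}G$. For $0<s<1$ put
\[\Phi(\tau,q)=\Phi_0(\tau,sq),\qquad\varphi(\tau,q)=\varphi_0(\tau,sq),\qquad\psi(\tau,q)=\frac{\psi_0(\tau,sq)}{s\lambda}.\]
Then $G\Phi=(e^{ia\tau},sq)$ and $L\Phi=(e^{i(b\tau+\varphi)},s\psi)$. This is condition (i) of Lemma \ref{chart}. Its condition (ii) holds with $c=1/2$ if we first take $s$ small and then $|\lambda|$ large. That lemma now gives (ii).
\end{proof}

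\end{document}
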